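\documentclass[12pt,reqno]{amsart}
\usepackage{geometry}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks,linkcolor=red,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\sn}{\operatorname{sn}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\Hess}{\operatorname{Hess}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\sR}{\mathcal R}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\title[Laplacian comparison on K\"ahler manifolds]{A short proof of the Laplacian comparison theorem for symmetrized curvature operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

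\begin{document}

\begin{abstract}
We derive the Laplacian comparison and rigidity theorems of Fan, Xiong and Yang for complete K\"ahler manifolds from two traces of the Riccati equation, without using index forms.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A lower bound on the Ricci curvature of a complete Riemannian manifold bounds the Laplacian of a distance function from above by its value in a real space form. The classical proof takes the trace of the Riccati equation and integrates it along a geodesic (see \cite{Pet16}). The theorems of Myers and Bishop--Gromov both follow from this estimate.

For a K\"ahler manifold $(M,g,J)$ of complex dimension $n$, the natural model is the simply connected complex space form $M_c$ with holomorphic sectional curvature $H\equiv 2c$, that is, with constant holomorphic bisectional curvature $c$. Throughout, $M$ is connected, $p\in M$ is fixed, and
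\[
r=d(p,\cdot),\qquad U=M\setminus\bigl(\mathrm{cut}(p)\cup\{p\}\bigr).
\]
Let $\sn_\kappa$ solve $f''+\kappa f=0$ with $f(0)=0$ and $f'(0)=1$. Comparison with $M_c$ is the inequality
\begin{equation}\label{comparison}
\Delta r\leq 2(n-1)\frac{\sn_{c/2}'(r)}{\sn_{c/2}(r)}+\frac{\sn_{2c}'(r)}{\sn_{2c}(r)}.
\end{equation}
Li and Wang \cite{LW05} proved \eqref{comparison} when the bisectional curvature is at least $c$. Liu \cite{Liu11} showed that $\Ric\geq (n+1)c$ does not suffice, even locally. Ni and Zheng \cite{NZ18} considered the orthogonal Ricci curvature
\[
\Ric^\perp(X)=\Ric(X,X)-H(X),\qquad |X|=1,
\]
and obtained \eqref{comparison} from $H\geq 2c$ and $\Ric^\perp\geq (n-1)c$. They estimate $\Hess r$ separately on $J\nabla r$ and on its orthogonal complement.

Fan, Xiong and Yang \cite{FXY25} found a hypothesis that allows $H<2c$. It concerns the \emph{symmetrized}, or \emph{Calabi}, curvature operator \cite{CV60,BNPSW25}. This is the Hermitian endomorphism $\sR$ of $\mathrm{Sym}^2T^{1,0}M$ given in a unitary frame by
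\[
\langle \sR V,W\rangle=\sum R_{i\bar j l\bar m}V^{il}\overline{W^{jm}}.
\]
On $M_c$ it equals $2c\cdot\id$.

\begin{defn}
For a positive integer $k$, a Hermitian bundle endomorphism is \emph{$k$-semipositive} if its $k$ smallest eigenvalues have nonnegative sum at every point.
\end{defn}

Our purpose is to give a simpler proof of their main theorem.

\begin{thm}[{\cite[Theorem 1.3]{FXY25}}]\label{main}
Let $c<0$ and $k\leq (n+1)/2$. On a complete K\"ahler $n$-fold $M$ with $\sR-2c\cdot\id$ $k$-semipositive, \eqref{comparison} holds throughout $U$. If it is an equality throughout $U$, then the universal cover of $M$ is holomorphically isometric to $M_c$.
\end{thm}

The proof is as follows. Let $D$ be the difference between $\Hess r$ and the model Hessian. Let $u$ be its trace, and let $v$ be its trace orthogonal to $J\nabla r$. Under the curvature hypothesis, the corresponding traces of the Riccati equation give
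\[
v'+2bv\leq 0,\qquad u'+2au+|D|^2\leq 2(a-b)v,
\]
where $a>b$ are the principal curvatures of the model sphere. The first inequality gives $v\leq 0$. The second then gives $u\leq 0$, with equality only if $D=0$.

The proof in \cite{FXY25} first establishes an index theorem for complex vector fields. It applies this theorem to test fields that depend on the endpoint of the geodesic, and controls the resulting weighted curvature integral by a one-parameter family of inequalities obtained by averaging over subsets. The first step could be replaced by the real index lemma, as used in \cite{NZ18,Kwo19}, but the test fields and the weighted integral would remain. Our proof of Theorem \ref{main} needs none of these steps.

The same two traces give the other two Laplacian comparison theorems of \cite{FXY25}.

\begin{thm}[{\cite[Theorem 1.4]{FXY25}}]\label{local}
Let $c>0$ and $k<(n+1)/2$, and put
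\[
\beta=\frac{2(k-1)}{n-1},\qquad \rho=\sqrt{2/c}\,\arccos\sqrt{\beta}.
\]
On a complete K\"ahler $n$-fold with $\sR-2c\cdot\id$ $k$-semipositive, \eqref{comparison} holds on $U\cap B(p,\rho)$. If it is an equality on this set, then $H\equiv 2c$ on $B(p,\rho)$.
\end{thm}

\begin{thm}[{\cite[Theorem 1.6]{FXY25}}]\label{hsc}
Let $c>0$. On a complete K\"ahler $n$-fold $M$ with $H\geq 2c$ and $\Ric\geq (n+1)c$, \eqref{comparison} holds throughout $U$. If it is an equality throughout $U$, then $M$ is holomorphically isometric to $M_c$.
\end{thm}

Several ingredients come from earlier work. Subtracting two Riccati equations is a standard device \cite{EH90,PW97}, and Riccati inequalities underlie the K\"ahler comparison in \cite{LW05}. The estimate $v\leq 0$ is \cite[Theorem 1.1(i)]{NZ18}. The curvature bounds in Lemma \ref{algebra} appear in \cite[Section 3]{FXY25} and, for $c=0$, in \cite[Theorem 1.1]{DFL26}. Lemma \ref{cartan} is Cartan's classical argument (see \cite{CE08}). We prove these three statements below. The simplification comes from substituting the Ni--Zheng estimate into the full trace, so that the direction $J\nabla r$ need not be estimated on its own. We quote only standard facts about Jacobi fields and the cut locus, Ky Fan's inequality, and the uniqueness of complex space forms.

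\section{The Riccati equation on K\"ahler manifolds}\label{riccati}

In this section we compute the two traces and treat the case of equality. Let $M$ be complete, let $x\in U$, and let $\gamma:[0,\ell]\to M$ be the unit-speed minimal geodesic from $p$ to $x$. Since $J$ is parallel, $\gamma'^\perp$ has a parallel orthonormal frame $e_1,\dots,e_{2n-1}$ with $e_1=J\gamma'$. In this frame, let $S(t)$ and $K(t)$ be the symmetric matrices of $\Hess r$ and $R(\cdot,\gamma')\gamma'$. Then $K_{11}=H(\gamma')$ and $\tr K=\Ric(\gamma',\gamma')$.

Recall that $S=A'A^{-1}$ on $(0,\ell]$, where $A$ solves the Jacobi equation $A''+KA=0$ with $A(0)=0$ and $A'(0)=I$ (see \cite{Pet16}). Hence
\begin{equation}\label{ric}
S'+S^2+K=0,\qquad S=t^{-1}I+O(t)\quad\text{as }t\to0.
\end{equation}
The corresponding matrices on $M_c$ are
\[
K_0=\diag\Bigl(2c,\frac c2,\dots,\frac c2\Bigr),\qquad S_0=\diag(a,b,\dots,b),\qquad
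a=\frac{\sn_{2c}'}{\sn_{2c}},\quad b=\frac{\sn_{c/2}'}{\sn_{c/2}}.
\]
When $c>0$, we use $S_0$ only for $t<\pi/\sqrt{2c}$. The double angle formula $\sn_{2c}=\sn_{c/2}\sn_{c/2}'$ gives
\begin{equation}\label{sign}
a-b=-\frac c2\cdot\frac{\sn_{c/2}}{\sn_{c/2}'},
\end{equation}
so $a-b$ has the sign of $-c$.

Put $D=S-S_0$. Since $S_0$ and $K_0$ also satisfy \eqref{ric},
\begin{equation}\label{difference}
D'+S_0D+DS_0+D^2=K_0-K,\qquad D=O(t).
\end{equation}
Write
\[
u=\tr D,\qquad v=\sum_{i\geq2}D_{ii},\qquad h=H(\gamma')-2c,\qquad q=\Ric^\perp(\gamma')-(n-1)c.
\]
Thus $h+q=\Ric(\gamma',\gamma')-(n+1)c$, and \eqref{comparison} at $x$ says that $u(\ell)\leq0$. Sum the diagonal entries of \eqref{difference}, first over $i\geq 2$ and then over all $i$. Since $(D^2)_{ii}=|De_i|^2$ and $\tr(S_0D)=a(u-v)+bv$, we get
\begin{align}
v'+2bv+\sum_{i\geq2}|De_i|^2&=-q,\label{partial}\\
u'+2au+|D|^2&=2(a-b)v-(h+q),\label{full}
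\end{align}
where $|D|^2=\tr D^2$.

By \eqref{difference}, $D\equiv0$ implies $K\equiv K_0$. The next lemma will therefore settle all the equality cases.

\begin{lemma}\label{cartan}
Let $B$ be $M$ or an open metric ball centered at $p$. If $K\equiv K_0$ along the minimal geodesic from $p$ to each point of $U\cap B$, then $H\equiv2c$ on $B$.
\end{lemma}

\begin{proof}
Choose $o\in M_c$ and a complex linear isometry $\iota:T_pM\to T_oM_c$, and define $F=\exp_o\circ\,\iota\circ\exp_p^{-1}$ on $U\cap B$. Given $x=\gamma(\ell)$ in this set, let $\tilde\gamma(t)=\exp_o(t\iota\gamma'(0))$. Parallel transport extends $\iota$ to complex linear isometries $\iota_t:T_{\gamma(t)}M\to T_{\tilde\gamma(t)}M_c$. Since $K=K_0$, these carry Jacobi fields to Jacobi fields. For the Jacobi field $Y(t)=(d\exp_p)_{t\gamma'(0)}(t\xi)$, where $\xi\in T_pM$, comparing initial data gives
\[
\iota_\ell Y(\ell)=(d\exp_o)_{\ell\tilde\gamma'(0)}(\ell\,\iota\xi)=dF_x(Y(\ell)).
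\]
The vectors $Y(\ell)$ fill $T_xM$, so $dF_x=\iota_\ell$. Thus $F$ is a holomorphic local isometry, and $H\equiv 2c$ on $U\cap B$. This set is dense in $B$.
\end{proof}

\section{Laplacian comparison for symmetrized curvature operators}

We now prove Theorems \ref{main} and \ref{local}, starting with the signs of the curvature terms in \eqref{partial} and \eqref{full}.

\begin{lemma}\label{algebra}
Let $c\in\mathbb R$. If $\sR-2c\cdot\id$ is $k$-semipositive and $k\leq (n+1)/2$, then $q\geq0$ and $h+q\geq0$.
\end{lemma}

\begin{proof}
Extend $E_1=(\gamma'-\sqrt{-1}J\gamma')/\sqrt2$ to a unitary basis $E_1,\dots,E_n$, so that $H(\gamma')=R_{1\bar11\bar1}$ and $\Ric^\perp(\gamma')=\sum_{j\geq2}R_{1\bar1j\bar j}$. On the orthonormal tensors $E_1\otimes E_1$ and $(E_1\otimes E_j+E_j\otimes E_1)/\sqrt2$, the Hermitian form of $\sR-2c\cdot\id$ takes the values
\[
d_1=R_{1\bar11\bar1}-2c=h,\qquad d_j=2R_{1\bar1j\bar j}-2c\quad(2\leq j\leq n).
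\]
Ky Fan's inequality \cite{Fan49} says that the sum of the values of a Hermitian form on $k$ orthonormal vectors is at least the sum of its $k$ smallest eigenvalues. So any $k$ of the $d_j$ have nonnegative sum, and therefore so do any $k$ or more of them. Now
\begin{align*}
2q&=d_2+\dots+d_n,\\
2(h+q)&=(d_1+\dots+d_k)+(d_1+d_{k+1}+\dots+d_n).
\end{align*}
The first sum is empty if $n=1$, and otherwise has $n-1\geq k$ terms. The two brackets have $k$ and $n-k+1\geq k$ terms.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By \eqref{partial} and Lemma \ref{algebra}, $(\sn_{c/2}^2\,v)'\leq0$. Since $v=O(t)$, it follows that $v\leq0$. As $c<0$, we have $a>b$, so the right-hand side of \eqref{full} is nonpositive. Hence $(\sn_{2c}^2\,u)'\leq-\sn_{2c}^2|D|^2$, and
\begin{equation}\label{deficit}
\sn_{2c}^2(\ell)\,u(\ell)\leq-\int_0^\ell\sn_{2c}^2(t)\,|D(t)|^2\,dt\leq0.
\end{equation}
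This proves \eqref{comparison}.

If equality holds throughout $U$, then \eqref{deficit} forces $D\equiv0$ along every $\gamma$, and Lemma \ref{cartan} gives $H\equiv2c$ on $M$. A simply connected complete K\"ahler $n$-fold with $H\equiv 2c$ is holomorphically isometric to $M_c$ \cite[Chapter IX, Section 7]{KN69}, and we apply this to the universal cover.
\end{proof}

\begin{remark}
The proof uses only $\Ric\geq(n+1)c$ and $\Ric^\perp\geq(n-1)c$ in the direction $\nabla r$. Theorem \ref{main} therefore holds under these weaker assumptions, as can also be extracted from the argument in \cite{FXY25}.
\end{remark}

For $c>0$ the sign of $a-b$ is reversed. To prove the local theorem we borrow the weights of \cite{FXY25}. Subtracting \eqref{partial} from \eqref{full} shows that $w=u-v=D_{11}$ satisfies
\begin{equation}\label{first}
w'+2aw+|De_1|^2=-h.
\end{equation}

\begin{proof}[Proof of Theorem \ref{local}]
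In the proof of Lemma \ref{algebra}, order the basis so that $d_2\leq\dots\leq d_n$. Then
\[
0\leq d_1+\dots+d_k\leq d_1+\frac{k-1}{n-1}(d_2+\dots+d_n)=h+\beta q.
\]
Let $\ell<\rho$, and put $s=\sn_{c/2}$ and $\theta=s'(\ell)^2$. Since $s'(t)=\cos(\sqrt{c/2}\,t)$, we have $\beta<\theta\leq (s')^2\leq1$ on $[0,\ell]$. Together with $q\geq0$, this gives
\[
(s')^2h+\theta q\geq (s')^2(h+\beta q)\geq0.
\]
By \eqref{first}, \eqref{partial} and $\sn_{2c}=ss'$,
\[
\bigl(\sn_{2c}^2\,w+\theta s^2v\bigr)'\leq-\theta s^2|D|^2-s^2\bigl((s')^2h+\theta q\bigr)\leq-\theta s^2|D|^2.
\]
The function being differentiated tends to $0$ as $t\to0$, and equals $\theta s(\ell)^2u(\ell)$ at $t=\ell$. Thus $u(\ell)\leq0$, with equality only if $D\equiv0$. Lemma \ref{cartan} gives the rigidity statement.
\end{proof}

\section{Laplacian comparison for Ricci and holomorphic sectional curvature}

Theorem \ref{hsc} follows from the argument for Theorem \ref{main}, with $w$ in place of $v$.

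\begin{proof}[Proof of Theorem \ref{hsc}]
Here $h\geq0$ and $h+q\geq0$. By \eqref{first}, $(\sn_{2c}^2\,w)'\leq0$, so $w=S_{11}-a\leq0$ for all $t\in(0,\ell]$ with $t<\pi/\sqrt{2c}$. Since $a\to-\infty$ as $t\nearrow\pi/\sqrt{2c}$, while $S$ is continuous on $(0,\ell]$, we must have $\ell<\pi/\sqrt{2c}$. (This recovers the diameter bound of \cite{Tsu57}.) By \eqref{sign} we have $b>a$, and \eqref{full} can be rewritten as
\[
u'+2bu+|D|^2=2(b-a)w-(h+q)\leq0.
\]
Multiplying by $\sn_{c/2}^2$ and integrating gives $u(\ell)\leq0$, with equality only if $D\equiv0$.

If equality holds throughout $U$, then as before the universal cover of $M$ is $M_c$, which is now $\mathbb{CP}^n$. Every automorphism of $\mathbb{CP}^n$ is projective linear and so has a fixed point. The deck group is therefore trivial.
\end{proof}

\section{An example}

The following products show that the direction $J\nabla r$ cannot be compared with the model on its own in Theorem \ref{main}, and that the range of $k$ is sharp.

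\begin{example}
Let $c<0$ and $2\leq k\leq n(n+1)/2$. Take $M=\Sigma\times\mathbb C^{n-1}$, where $\Sigma$ is the hyperbolic plane of curvature $2kc$. One eigenvalue of $\sR-2c\cdot\id$ is $2(k-1)c$ and all the others are $-2c$, so this operator is $k$-semipositive. Along a geodesic tangent to $\Sigma$,
\[
S=\diag\Bigl(\frac{\sn_{2kc}'}{\sn_{2kc}},\frac1t,\dots,\frac1t\Bigr).
\]
Hence $w=S_{11}-a>0$ for all $t>0$, even when $k\leq(n+1)/2$ and Theorem \ref{main} gives $u\leq0$. Moreover, the expansion $\sn_\kappa'/\sn_\kappa=1/t-\kappa t/3+O(t^3)$ yields
\[
u(t)=\frac{|c|}{3}(2k-n-1)\,t+O(t^3).
\]
So \eqref{comparison} fails arbitrarily close to $p$ whenever $k>(n+1)/2$.
\end{example}

\end{document}
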